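\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{A subquadratic bound on the ordered Ramsey number $R_<(C_k,H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that, for some absolute constant $\eps>0$, the ordered Ramsey number of the monotone $k$-cycle versus any ordered graph with $m$ edges and no isolated vertices is $O(km^{2-\eps})$. The case of a triangle versus a matching answers a question of Conlon, Fox, Lee and Sudakov.
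\end{abstract}

\section{Introduction}

The Ramsey number $R(F,H)$ is the least $N$ for which every red-blue colouring of the edges of $K_N$ yields a red $F$ or a blue $H$. When $F$ is a cycle, it grows at most linearly in the number of edges of $H$. Extending the triangle case, which is due to Goddard and Kleitman~\cite{GK} and to Sidorenko~\cite{Sid}, Cambie and Freschi recently obtained the following bound.

\begin{theorem}[Cambie and Freschi~\cite{CF}]\label{thm:CF}
If $k\ge3$ and $H$ has $m$ edges and no isolated vertices, then $R(C_k,H)\le (k-1)m+1$.
\end{theorem}

We consider the same problem for \emph{ordered graphs}, that is, graphs with a linear order on their vertices. The \emph{ordered Ramsey number} $R_<(F,H)$ is defined like $R(F,H)$, except that $K_N$ is ordered and the copies of $F$ and $H$ must preserve the order. Its systematic study was begun by Balko, Cibulka, Kr\'al and Kyn\v{c}l~\cite{BCKK} and by Conlon, Fox, Lee and Sudakov~\cite{CFLS}.

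In this setting no linear bound holds, even for a triangle versus a matching: there are $n$-vertex ordered matchings $M$ with $R_<(C_3,M)\ge n^{4/3-o(1)}$~\cite{CFLS}. From above, the theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} gives $R_<(C_3,M)\le R(C_3,K_n)=O(n^2/\log n)$. This estimate ignores the sparsity of $M$, which led to the following question.

\begin{ques}[Conlon, Fox, Lee and Sudakov~\cite{CFLS}]\label{question}
Is there an $\eps>0$ such that $R_<(C_3,M)=O(n^{2-\eps})$ for all ordered matchings $M$ on $n$ vertices?
\end{ques}

We show that the answer is yes. As in Theorem~\ref{thm:CF}, our bound applies to all cycle lengths and all graphs of a given size. From now on, $C_k$ denotes the \emph{monotone} cycle, with vertices $v_1<\dots<v_k$ and edges $v_1v_2,\dots,v_{k-1}v_k,v_1v_k$.

\begin{theorem}\label{thm:main}
There are absolute constants $\eps>0$ and $C$ such that, whenever $k\ge3$ and $H$ is an ordered graph with $m\ge1$ edges and no isolated vertices,
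$$R_<(C_k,H)\le Ckm^{2-\eps}.$$
\end{theorem}

The linear dependence on $k$ is necessary, as $R_<(C_k,K_2)=k$. The saving in the exponent is very small: the proof gives $\eps=2^{-171}$, and we have not optimised it.

\smallskip

Better exponents are known for restricted classes of matchings. Rohatgi~\cite{Roh} proved the bound $n^{1+o(1)}$ for non-crossing matchings, and $O(n^{24/13})$ for almost all matchings of interval chromatic number two. Balko and Poljak~\cite{BP} lowered the latter to $O(n^{7/4})$. As far as we know, no exponent below $2$ was available for all matchings.

\smallskip

Our proof has two steps, the first adapted from the proof of Theorem~\ref{thm:CF}, which goes back to~\cite{CFMPP}. First, a red neighbourhood contains no long red path, so it is either small or contains a blue $H$. Second, $H$ is cut into parts with fewer edges, each part is given its own host set, and induction is applied. The first step carries over to ordered graphs and reduces Theorem~\ref{thm:main} to the following statement.

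\begin{theorem}\label{thm:embed}
Let $\eps=2^{-171}$, let $D$ be a positive integer, and let $H$ be an ordered graph with $m\ge1$ edges and no isolated vertices. Let $G$ be an ordered graph with at least $2^{253}Dm^{1-\eps}$ vertices and maximum degree less than $D$, in which every set of $D$ vertices contains an independent set of size $\lfloor\sqrt m\rfloor$. Then the complement of $G$ contains an ordered copy of $H$.
\end{theorem}

The second step requires new arguments. A cut also appears in~\cite{CF}, where it is random and the host sets are joined entirely in blue. Here we cut $H$ into intervals, and some red edges remain between the host sets. We measure their effect by a fractional moment of the red density. We then show that all parts can be made $q$ times shorter while this moment grows by a factor that does not depend on $q$. Taking $q$ to be a large constant and iterating gives the power saving.

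Theorems~\ref{thm:main} and~\ref{thm:embed} are proved in Section~\ref{sec:proof}. Section~\ref{sec:end} contains some comments on the bound and an extension to cliques.

\subsection{Notation}

The number of vertices of a graph $G$ is $|G|$, and its independence number is $\alpha(G)$. An \emph{interval} of an ordered set is a non-empty set of consecutive elements. We write $X<Y$ if all elements of $X$ precede all elements of $Y$. For disjoint vertex sets $X$ and $Y$, the number of edges of $G$ between them is $e_G(X,Y)$. Densities are always taken in the graph called $G$: for disjoint non-empty sets we put $d(X,Y):=e_G(X,Y)/(|X||Y|)$. We often use the fact that replacing $X$ and $Y$ by subsets of at least half their size multiplies $d(X,Y)$ by at most $4$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with several lemmas. The first is an ordered form of the neighbourhood argument from~\cite{CF,CFMPP}.

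\begin{lem}\label{lem:nbhd}
Let $k\ge3$, and let $G$ be an ordered graph with no monotone $C_k$ and with $\alpha(G)=a$. Then $G$ has maximum degree at most $2(k-2)a$, and $|G|\le 2ka^2$.
\end{lem}

\begin{proof}
Let $S$ be the set of neighbours of a vertex $v$ that come after $v$. An increasing path on $k-1$ vertices in $S$ would form a monotone $C_k$ with $v$. Label each $u\in S$ by the largest number of vertices of an increasing path in $S$ that ends at $u$. At most $k-2$ labels occur, and adjacent vertices have different labels, so $|S|\le(k-2)a$. The same holds for the neighbours that precede $v$. Finally, a maximum independent set dominates $G$, and so $|G|\le a(2(k-2)a+1)\le 2ka^2$.
\end{proof}

The next lemma turns many bounds that hold in expectation into bounds that hold simultaneously, losing only an absolute constant factor. We prove it in Appendix~\ref{app:choice}.

\begin{lem}\label{lem:choice}
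Let $X_1,\dots,X_n$ be independent random variables, each taking finitely many values. For $i\ne j$, let $w_{ij}=w_{ji}\ge0$ be a random variable determined by $X_i$ and $X_j$. Suppose that $\lambda>0$ and that $\sum_{j\ne i}\E w_{ij}\le\lambda$ for all $i$. Then, with positive probability, $\sum_{j\ne i}w_{ij}\le700\lambda$ for all $i$.
\end{lem}

In place of a random partition of $H$, we use the following greedy one.

\begin{lem}\label{lem:split}
Let $S,\theta>0$. Suppose that the elements of a finite ordered set have non-negative weights with sum at most $S$. Then the set can be partitioned into fewer than $2S/\theta+1$ intervals, each of which is a singleton or has weight at most $\theta$.
\end{lem}

\begin{proof}
Remove the longest initial segment of weight at most $\theta$, which may be empty. If any element remains, remove the first one as a singleton, and repeat. A round that produces a singleton in this way removes weight more than $\theta$. Hence the number $j$ of such rounds is less than $S/\theta$, and we obtain at most $2j+1$ intervals.
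\end{proof}

For the rest of this section, we fix
$$q:=2^{80},\qquad g:=4q=2^{82},\qquad J:=2g^2=2^{165},\qquad L:=2^{2^{172}}.$$
Observe that $L\ge4g^J$, and that $L^\eps=4$ for $\eps=2^{-171}$.

We now describe how to cut the host sets. Let $I$ be a non-empty set of vertices of an ordered graph $G$, with $|I|$ divisible by $g^J$. For $0\le t\le J$, divide $I$ into $g^t$ consecutive parts of equal size, and call these the \emph{windows of level $t$}. A window of level $t<J$ is the union of $g$ windows of level $t+1$, which we call its \emph{pieces}. To choose a \emph{random window} of $I$, pick $t\in\{0,\dots,J-1\}$ uniformly and then pick a window of level $t$ uniformly. For windows $W$ and $W'$ of two disjoint sets, let $d^*(W,W')$ be the largest density between a piece of $W$ and a piece of $W'$.

Passing to a random scale in order to even out densities is a known device; compare the local repetition lemma of Feige, Koren and Tennenholtz~\cite{FKT}. We need a version with a multiplicative error.

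\begin{lem}\label{lem:window}
Let $I,I'\subseteq V(G)$ be disjoint non-empty sets whose sizes are divisible by $g^J$. If $W$ and $W'$ are independent random windows of $I$ and $I'$, then
$$\E\, d^*(W,W')^{3/4}\le 5\,d(I,I')^{3/4}.$$
\end{lem}

\begin{proof}
We first bound a maximum by the defect in Jensen's inequality.

\begin{claim}\label{claim:max}
If $y_1,\dots,y_n\ge0$ have mean $x$, then $\max_i y_i^{3/4}\le 4x^{3/4}+\sum_{i=1}^n\big(x^{3/4}-y_i^{3/4}\big)$.
\end{claim}

\begin{proof}
The case $x=0$ is trivial, so by scaling we may take $x=1$. Put $\phi(y):=\frac14+\frac34y-y^{3/4}$. The weighted AM--GM inequality gives $\phi(y)\ge0$. It also gives $2y^{3/4}=16^{1/4}y^{3/4}\le4+\frac34y$, and so $y^{3/4}\le4+\phi(y)$. Therefore
$$\max_i y_i^{3/4}\le4+\sum_i\phi(y_i)=4+\sum_i\big(1-y_i^{3/4}\big),$$
as claimed.
\end{proof}

Write $\rho:=d(I,I')$. For $0\le t,t'\le J$, let $F(t,t')$ be the average of $d(U,U')^{3/4}$ over all windows $U$ of $I$ of level $t$ and all windows $U'$ of $I'$ of level $t'$. By concavity, $0\le F(t,t')\le\rho^{3/4}$. Apply Claim~\ref{claim:max} to the $g^2$ densities between the pieces of $W$ and those of $W'$, and take expectations. This yields
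$$\E\, d^*(W,W')^{3/4}\le4\rho^{3/4}+\frac{g^2}{J^2}\sum_{0\le t,t'<J}\big(F(t,t')-F(t+1,t'+1)\big).$$
For each of the $2J-1$ values of $t-t'$, the corresponding terms telescope to at most $\rho^{3/4}$. As $J=2g^2$, the lemma follows.
\end{proof}

Let $H$ and $G$ be ordered graphs, where for now $H$ may have isolated vertices. A \emph{placement} of $H$ in $G$ consists of a partition of $V(H)$ into intervals, called \emph{blocks}, and a non-empty independent set $I_B$ of $G$ for each block $B$, such that $I_B<I_{B'}$ whenever $B<B'$. The placement is \emph{realisable} if there is an order-preserving injection $V(H)\to V(G)$ that maps each block $B$ into $I_B$ and each edge of $H$ to a non-edge of $G$. In particular, the placement with no blocks is realisable. For distinct blocks, we write $B\sim B'$ if $e_H(B,B')>0$.

Blocks with a single vertex can be embedded at once and then discarded.

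\begin{lem}\label{lem:single}
Consider a placement of $H$ in $G$ in which $\sum_{B'\sim B}d(I_B,I_{B'})\le2^{-11}$ for every block $B$. Let $H'$ be obtained from $H$ by deleting all singleton blocks. Then we can choose sets $I'_B\subseteq I_B$ with $|I'_B|\ge|I_B|/2$, one for each remaining block, so that the original placement is realisable whenever the resulting placement of $H'$ is.
\end{lem}

\begin{proof}
For a singleton block $B$, let $X_B:=\{x_B\}$, where the vertices $x_B\in I_B$ are uniform and independent. For any other block, let $X_B:=I_B$. Put $w_{BB'}:=d(X_B,X_{B'})$ if $B\sim B'$, and $w_{BB'}:=0$ otherwise. Since $\E\, d(X_B,X_{B'})=d(I_B,I_{B'})$, Lemma~\ref{lem:choice} provides an outcome with
$$\sum_{B'\sim B}d(X_B,X_{B'})\le700\cdot2^{-11}<\frac12$$
for all $B$. Thus $x_Bx_{B'}$ is a non-edge whenever $B\sim B'$ are both singletons. For a block $B$ that is not a singleton, form $I'_B$ by deleting from $I_B$ the neighbours of $x_{B'}$, for all singleton blocks $B'\sim B$. The same inequality shows that less than half of $I_B$ is deleted. Any realisation of the new placement extends to $H$ by means of the vertices $x_B$.
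\end{proof}

We define the \emph{load} of a block $B$ in a placement to be
$$\sum_{B'\sim B}e_H(B,B')^{1/2}\,d(I_B,I_{B'})^{3/4}.$$
The load is at least $\sum_{B'\sim B}d(I_B,I_{B'})$, so Lemma~\ref{lem:single} applies if all loads are at most $2^{-11}$. The following induction is the heart of the proof.

\begin{proposition}\label{prop:induction}
Let $r\ge0$ be an integer and let $\lambda_r:=2^{-16r-52}$. Suppose that, in a placement of $H$ in $G$, every block $B$ satisfies $|B|\le q^r$ and $|I_B|\ge L^r$ and has load at most $\lambda_r$. Then the placement is realisable.
\end{proposition}

\begin{proof}
We use induction on $r$. When $r=0$, all blocks are singletons and Lemma~\ref{lem:single} gives the result. So let $r\ge1$.

Delete at most half of each set $I_B$ to make its size a positive multiple of $g^J$. This is possible because $|I_B|\ge g^J$, and afterwards all loads are at most $4^{3/4}\lambda_r$. Choose a random window $W_B$ of each $I_B$ independently, and put $z_{BB'}:=d^*(W_B,W_{B'})^{3/4}$. By Lemma~\ref{lem:window}, the variables $w_{BB'}:=e_H(B,B')^{1/2}z_{BB'}$ satisfy the hypothesis of Lemma~\ref{lem:choice} with $\lambda=5\cdot4^{3/4}\lambda_r$. As $700\cdot5\cdot4^{3/4}<10^4$, we can fix the windows so that
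\begin{equation}\label{eq:psi}
\sum_{B'\sim B}e_H(B,B')^{1/2}z_{BB'}\le\Psi:=10^4\lambda_r\qquad\text{for every block }B.
\end{equation}

With the windows fixed, we decide where to cut the blocks. For $P\subseteq B$, let
$$\omega(P):=\sum_{B'\sim B}\frac{e_H(P,B')}{e_H(B,B')^{1/2}}\,z_{BB'}.$$
This is additive in $P$, and $\omega(B)\le\Psi$ by~\eqref{eq:psi}. Give each $v\in B$ the weight $1/|B|+\omega(\{v\})/\Psi$, and apply Lemma~\ref{lem:split} with $S=2$ and $\theta=1/q$. This partitions $B$ into at most $4q=g$ intervals, and each such interval $P$ that is not a singleton satisfies
\begin{equation}\label{eq:parts}
|P|\le|B|/q\le q^{r-1}\qquad\text{and}\qquad\omega(P)\le\Psi/q.
\end{equation}
Assign the $i$th piece of $W_B$ to the $i$th interval of $B$. Doing so for all $B$ gives a new placement of $H$, any realisation of which also realises the original one.

\begin{claim}\label{claim:load}
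Each block $P$ of the new placement has load at most $\sqrt{g\Psi\omega(P)}$.
\end{claim}

\begin{proof}
Let $B$ be the old block containing $P$. The other new blocks inside $B$ contribute nothing to the load, since $I_B$ is independent. An old block $B'\sim B$ is cut into at most $g$ new blocks $P'$, and together these contribute at most
$$z_{BB'}\sum_{P'}e_H(P,P')^{1/2}\le z_{BB'}\sqrt{g\,e_H(P,B')}$$
by the Cauchy--Schwarz inequality. Using that inequality once more, along with~\eqref{eq:psi}, we get
$$\sum_{B'\sim B}z_{BB'}\,e_H(P,B')^{1/2}\le\Big(\sum_{B'\sim B}e_H(B,B')^{1/2}z_{BB'}\Big)^{1/2}\omega(P)^{1/2}\le\sqrt{\Psi\omega(P)},$$
and the claim follows.
\end{proof}

Since $\omega(P)\le\Psi$ and $r\ge1$, every new block has load at most $\sqrt g\,\Psi=2^{41}\cdot10^4\lambda_r\le2^{-11}$. We may therefore apply Lemma~\ref{lem:single} to discard the singletons. By~\eqref{eq:parts} and Claim~\ref{claim:load}, each other block had load at most $\sqrt{g/q}\,\Psi=2\Psi$ before this operation. Afterwards, its load is at most
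$$4^{3/4}\cdot2\Psi\le2^{16}\lambda_r=\lambda_{r-1}.$$
It has at most $q^{r-1}$ vertices, and its host set has size at least $L^r/(4g^J)\ge L^{r-1}$. The remaining placement is realisable by the inductive hypothesis, and hence so is the original one.
\end{proof}

It remains to find a placement from which to start.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $r$ be the integer with $L^{2r+2}\le m<L^{2r+4}$. As $L^\eps=4$, we have
\begin{equation}\label{eq:eps}
m^\eps<2^{4r+8}.
\end{equation}
If $r\le61$, then~\eqref{eq:eps} gives $|G|\ge2mD$. In this case $\alpha(G)\ge|G|/D\ge2m\ge|H|$, and we are done. Hence we assume that $r\ge62$.

Put $b:=q^r=2^{80r}$ and $Q:=2^{76r}$, and note that $b\le m$. Apply Lemma~\ref{lem:split} to $V(H)$, with the degrees as weights and with $\theta=b$. We obtain at most $4m/b+1\le5m/b$ blocks. Each block that is not a singleton has degree sum at most $b$, and hence at most $b$ vertices, as $H$ has no isolated vertices. By~\eqref{eq:eps},
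$$\frac{5m}{b}\cdot QD=5\cdot2^{-4r}Dm\le5\cdot2^8Dm^{1-\eps}\le|G|.$$
Thus we can reserve for the blocks $B$ disjoint intervals $V_B$ of $G$, each of size $QD$, in the same order as the blocks.

Any $D$ vertices of $G$ contain an independent set of size $2L^r$, because $2L^r\le L^{r+1}\le\lfloor\sqrt m\rfloor$. So we can remove independent sets of size $2L^r$ from $V_B$, one after another, until fewer than $D$ vertices are left. Their union $U_B$ has size at least $QD/2$. Let $X_B$ be one of these sets, chosen uniformly and independently for each $B$. The bound on the maximum degree gives
$$\sum_{B'\ne B}\E\, d(X_B,X_{B'})=\sum_{B'\ne B}d(U_B,U_{B'})\le\frac{D|U_B|}{|U_B|\cdot QD/2}=\frac2Q.$$
By Lemma~\ref{lem:choice}, some outcome is a placement of $H$ with $\sum_{B'\ne B}d(X_B,X_{B'})\le1400/Q\le2^{-11}$ for all $B$.

Now discard the singleton blocks using Lemma~\ref{lem:single}. This leaves a placement with host sets $I_B$ such that, for every remaining block $B$,
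$$|B|\le q^r,\qquad|I_B|\ge L^r,\qquad\sum_{B'\ne B}e_H(B,B')\le b,\qquad\sum_{B'\ne B}d(I_B,I_{B'})\le\frac{5600}{Q}\le\eta:=2^{13-76r}.$$
By the Cauchy--Schwarz inequality, the load of $B$ is at most
$$\eta^{1/4}\sum_{B'\sim B}\big(e_H(B,B')\,d(I_B,I_{B'})\big)^{1/2}\le b^{1/2}\eta^{3/4}\le2^{10-17r}\le\lambda_r,$$
where the last step uses $r\ge62$. Proposition~\ref{prop:induction} shows that this placement is realisable. By Lemma~\ref{lem:single}, so is the placement of $H$, and a realisation is an ordered copy of $H$ in the complement of $G$.
\end{proof}

Our main result now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=2^{-171}$, $D:=4km$ and $N:=\lceil2^{253}Dm^{1-\eps}\rceil$. Suppose that some red-blue colouring of the ordered $K_N$ has neither a red $C_k$ nor a blue $H$, and let $G$ be its red graph. Then $\alpha(G)<|H|\le2m$, so $G$ has maximum degree less than $D$ by Lemma~\ref{lem:nbhd}. If a set of $D$ vertices induces a subgraph with independence number $a$, then the same lemma gives $4km\le2ka^2$, and so $a\ge\sqrt m$. Theorem~\ref{thm:embed} now produces a blue $H$, a contradiction. Therefore $R_<(C_k,H)\le N\le2^{256}km^{2-\eps}$.
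\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:main} settles Question~\ref{question}, but it does not determine the correct exponent for a triangle versus a matching. We only know that this exponent lies between $4/3$ and $2-\eps$. Our $\eps$ is tiny for two reasons: $q$ has to be large compared with the loss in Lemma~\ref{lem:choice}, and Lemma~\ref{lem:window} averages over $2g^2$ scales in order to make a single cut. It would also be interesting to know whether general ordered graphs with $m$ edges can have a larger exponent than matchings.

The assumption on independent sets cannot be omitted from Theorem~\ref{thm:embed}. If $G$ is the disjoint union of $m$ consecutive cliques of size $D$, then its complement has no increasing path with $m$ edges.

\smallskip

The red cycle enters the proof only through Lemma~\ref{lem:nbhd}, so Theorem~\ref{thm:embed} also applies to other red graphs. For example, let $s\ge3$ be fixed and let $M$ be an $n$-vertex ordered matching. Replacing $M$ by a clique bounds $R_<(K_s,M)$ by $R(K_s,K_n)$, which is $n^{s-1-o(1)}$ by a theorem of Brada\v{c}~\cite{Bra}. In Appendix~\ref{app:cliques} we lower the exponent for $R_<(K_s,M)$ by $(s-2)\eps$.

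\appendix

\section{Proof of Lemma~\ref{lem:choice}}\label{app:choice}

We apply the Lov\'asz Local Lemma after sorting the weights into dyadic classes. Harvey~\cite{Har} used this approach for the discrepancy of matrices with bounded row and column sums.

We need the Local Lemma in the following form. Consider finitely many events $A$, each determined by a non-empty set $v(A)$ of the independent variables $X_1,\dots,X_n$, and put $x_A:=2^{|v(A)|}\Prob(A)$. If
\begin{equation}\label{eq:LLL}
\sum_{A:\,X_j\in v(A)}x_A\le\frac12\qquad\text{for all }j,
\end{equation}
then with positive probability none of the events occurs. Indeed, by~\eqref{eq:LLL}, the product of $1-x_{A'}$ over the events $A'$ that share a variable with $A$ is at least $2^{-|v(A)|}$. So the general Local Lemma~\cite[Lem.~5.1.1]{AS} applies.

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
Rescale the weights so that $\lambda=1/100$. By Markov's inequality, with probability at least $1/2$ the variable $X_i$ takes a value $a$ for which $\sum_{j\ne i}\E(w_{ij}\mid X_i=a)\le2\lambda$. Condition each $X_i$ on taking such a value. The variables stay independent, and the probability of each value at most doubles. We work in this new probability space, where
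\begin{equation}\label{eq:cond}
\sum_{j\ne i}\E(w_{ij}\mid X_i=a)\le4\lambda
\end{equation}
for all $i$ and all possible values $a$ of $X_i$. In particular, $\sum_{j\ne i}\E w_{ij}\le4\lambda$ for all $i$.

For an integer $\tau\ge1$, say that the pair $ij$ has \emph{type} $\tau$ if $2^{-\tau}<w_{ij}\le2^{1-\tau}$. Define
$$\mu(i,a,\tau):=\sum_{j\ne i}\Prob(ij\text{ has type }\tau\mid X_i=a)\qquad\text{and}\qquad K(i,a,\tau):=\lceil12\mu(i,a,\tau)\rceil+\tau.$$
By~\eqref{eq:cond}, we have $\sum_\tau2^{-\tau}\mu(i,a,\tau)\le4\lambda$. Writing $\mu=\mu(i,a,\tau)$ and $K=K(i,a,\tau)$, we also have $\mu^K/K!\le(e\mu/K)^K\le4^{-K}$, and so
\begin{equation}\label{eq:tail}
2^{K+2}\,\frac{\mu^K}{K!}\le4\cdot2^{-\tau}.
\end{equation}

There are two kinds of bad events. For each pair $ij$, the event $w_{ij}>1$ is bad. For each triple $(i,a,\tau)$ and each set $T$ of $K(i,a,\tau)+1$ indices other than $i$, the event that $X_i=a$ and that $ij$ has type $\tau$ for all $j\in T$ is also bad. We call the latter a \emph{star} with centre $i$ and leaves $T$; it is determined by $K(i,a,\tau)+2$ variables. Only finitely many bad events have positive probability, and we ignore the others.

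To verify~\eqref{eq:LLL}, fix $j$. By Markov's inequality, the events of the first kind contribute at most $4\sum_{i\ne j}\E w_{ij}\le16\lambda$. Once the variable at the centre of a star is fixed, the conditions on its leaves are independent. Hence, by~\eqref{eq:tail}, the stars with centre $j$ contribute at most
$$\sum_{a,\tau}\Prob(X_j=a)\,2^{K+2}\frac{\mu^{K+1}}{(K+1)!}\le4\sum_{a,\tau}\Prob(X_j=a)\,2^{-\tau}\mu\le16\lambda,$$
where $\mu$ and $K$ are evaluated at $(j,a,\tau)$. Likewise, the stars with $j$ as a leaf contribute at most
$$\sum_{i\ne j}\sum_{a,\tau}\Prob(X_i=a\text{ and }ij\text{ has type }\tau)\,2^{K+2}\frac{\mu^K}{K!}\le4\sum_{i\ne j}\E w_{ij}\le16\lambda,$$
where now $\mu$ and $K$ are evaluated at $(i,a,\tau)$. The total is at most $48\lambda<1/2$.

Thus, with positive probability, no bad event occurs. In that case, for each $i$ all weights $w_{ij}$ are at most $1$, and at most $K(i,X_i,\tau)$ pairs $ij$ have type $\tau$. Consequently,
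$$\sum_{j\ne i}w_{ij}\le\sum_{\tau\ge1}2^{1-\tau}\big(12\mu(i,X_i,\tau)+1+\tau\big)\le96\lambda+6<7=700\lambda,$$
as required.
\end{proof}

\section{A bound for red cliques}\label{app:cliques}

Applying Theorem~\ref{thm:embed} repeatedly saves a factor of order $m^{\eps}$ for each further vertex of the red clique.

\begin{corollary}
Let $\eps=2^{-171}$ and $s\ge2$. If $H$ is an ordered graph with $m\ge1$ edges and no isolated vertices, then $R_<(K_s,H)\le2m\big(2^{254}m^{1-\eps}\big)^{s-2}$.
\end{corollary}

\begin{proof}
Let $D_s:=2m\lceil2^{253}m^{1-\eps}\rceil^{s-2}$. We show that $R_<(K_s,H)\le D_s$ by induction on $s$. For $s=2$ this holds because $|H|\le2m$.

Let $s\ge3$, and suppose that $G$ is the red graph of a colouring on $D_s$ vertices with no red $K_s$ and no blue $H$. Its neighbourhoods contain no red $K_{s-1}$, so its maximum degree is less than $D_{s-1}$. Put $a:=\lfloor\sqrt m\rfloor$. The Erd\H{o}s--Szekeres bound~\cite{ES} gives
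$$R(K_s,K_a)\le\binom{s+a-2}{s-1}\le a^{s-1}\le m\cdot m^{(s-3)/2}\le D_{s-1}.$$
Hence any $D_{s-1}$ vertices of $G$ contain an independent set of size $a$. Theorem~\ref{thm:embed} with $D=D_{s-1}$ yields a blue $H$, a contradiction.
\end{proof}

\end{document}
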